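# Exact Solutions For The Quantum Bianchi IX and VIII Wheeler DeWitt Equations Without Local Rotational Symmetry For An Arbitrary Hartle-Hawking Ordering Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diagonal quantum Bianchi IX and VIII models with both anisotropy variables retained, coupled to stiff matter, a cosmological constant and aligned electromagnetic fields. For every Hartle-Hawking ordering parameter we solve their Wheeler DeWitt equations by explicit, everywhere convergent series of Whittaker functions, and we find the reflection coefficient of each curvature wall in closed form. We then superpose these solutions over all sequences of reflections. Unless the ordering term exactly cancels the stiff matter term, this gives exact wave functions which decay behind all three walls. When stiff matter dominates, they carry a conserved positive norm.

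## I. INTRODUCTION

Since the work of Misner [1] and of Belinskii, Khalatnikov and Lifshitz [2], the Bianchi IX and VIII models have been pictured as a point bouncing between three curvature walls. Most exact quantum results assume local rotational symmetry (LRS), which removes two of the walls. Martinez and Ryan [3] separated the LRS Bianchi IX Wheeler DeWitt equation for the ordering parameter $B=0$. Berkowitz [4] did so for both LRS models with arbitrary $B$ and stiff matter. With a cosmological constant, LRS solutions are known for particular orderings [5, 6].

Without LRS, closed form solutions are known for special orderings. They include the wormhole state of Moncrief and Ryan [7], the Chern-Simons states of Paternoga and Graham [8], and the states in [9]. For general $B$ there are semi-classical expansions [10, 11], and a recent survey [12] lists these two models as having no general analytic solution. Quantum bounces have been computed by keeping one wall at a time [13] or by making the walls infinitely sharp [14].

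In this paper we remove the LRS assumption of [4], keep $B$ and the stiff matter constant $C_0$ arbitrary, and add a cosmological constant and electromagnetic fields. No term of the potential is approximated. We obtain the following.

1. For every $B$ and $C_0$, each wall has a two parameter family of exact solutions which decay behind it. The reflection coefficient is an explicit ratio of Gamma functions. In the LRS case the construction returns the Bessel products of [4].
2. For $B^2>4C_0$ there is a family of exact solutions which decay behind all three walls.
3. For $B^2<4C_0$ there are exact wave packets which decay behind all three walls and have a conserved positive norm.

Several ideas are borrowed. Power series solutions, and their sum over a Weyl group, are how Hashizume [15] treated the Toda chains of finite root systems. Sums over infinite Weyl groups occur in Kac-Moody Eisenstein series [16]. The reflection group is that of the cosmological billiard [14]. Pavlov [17] observed that the exponents of the complete Bianchi IX potential define a Borcherds algebra, and this integrality is what makes our recursion close. Selecting positive norm states by their behavior at the singularity follows Wald [18].

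## II. Bianchi IX and VIII Wave Functions

### A. The Wheeler DeWitt equations

Up to a constant scale, our metrics are

$$ds^2=-dt^2+\sum_{i=1}^3x_i(\omega^i)^2,\qquad x_1=e^{2\alpha-4\beta_+},\quad x_{2,3}=e^{2\alpha+2\beta_+\pm2\sqrt3\beta_-}.\tag{1}$$

Here $d\omega^1=\epsilon\,\omega^2\wedge\omega^3$, $d\omega^2=\omega^3\wedge\omega^1$ and $d\omega^3=\omega^1\wedge\omega^2$, with $\epsilon=1$ for Bianchi IX and $\epsilon=-1$ for Bianchi VIII. Absorbing numerical factors into the couplings, the Wheeler DeWitt equation [11] is

$$\begin{aligned}&\Psi_{\alpha\alpha}-B\Psi_\alpha-\Psi_{\beta_+\beta_+}-\Psi_{\beta_-\beta_-}+U\Psi=0,\\&U=\tfrac13\left[x_1^2+(x_2-x_3)^2-2\epsilon x_1(x_2+x_3)\right]+\Lambda e^{6\alpha}+\sum_ib_ix_i+C_0 .\end{aligned}\tag{2}$$

The term $b_ix_i$ comes from an electromagnetic field along the $i$-th axis. All constants are arbitrary real numbers.

Our first step is to set $y_i=x_i/12$, $\theta_i=y_i\partial/\partial y_i$ and $\Psi=e^{B\alpha/2}\psi$. Introduce the Lorentzian quadratic form

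$$Q(t)=\langle t,t\rangle=t_1^2+t_2^2+t_3^2-2(t_1t_2+t_1t_3+t_2t_3),\tag{3}$$

extended bilinearly to $\mathbb C^3$. Since $\partial_{\beta_+}^2+\partial_{\beta_-}^2-\partial_\alpha^2=12Q(\theta)$, equation (2) becomes

$$\begin{aligned}&Q(\theta)\psi=(E+V)\psi,\qquad E=\frac{4C_0-B^2}{48},\\&V=4\sum_i(y_i^2+\kappa_iy_i)-8y_2y_3-8\epsilon y_1(y_2+y_3)+\lambda y_1y_2y_3,\end{aligned}\tag{4}$$

with $\kappa_i=b_i/4$ and $\lambda=144\Lambda$.

Let $e_i$ be the standard basis, $\|t\|=\sum|t_i|$, and $y^t=\prod y_i^{t_i}=e^{\langle t,X\rangle}$, where $\langle e_i,X\rangle=\log y_i$. The reflections $r_it=t-2\langle t,e_i\rangle e_i$ generate a group $\mathcal W$ which preserves $Q$ and $\mathbb Z^3$. The vectors $we_i$ with $w\in\mathcal W$ are called roots. This is the geometric representation of the Coxeter group whose only relations are $r_i^2=1$, so every root lies in $\pm\mathbb N^3$, where $\mathbb N$ includes zero [19].

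The past light cone of a point $X$ is $X+\mathcal P$, where $\mathcal P=\{x\in\mathbb R^3:Q(x)\le0,\ \sum x_i\ge0\}$. The chamber

$$\mathcal C=\{x:\langle x,e_i\rangle\le0\text{ for all }i\}\subset\mathcal P$$

is spanned by the null vectors $e_i+e_j$, $i\ne j$. The products $y_iy_j$ cannot increase toward the past, so every past light cone lies in one of the regions

$$\Omega_Y=\{y_iy_j\le Y\text{ for all }i\neq j\},\qquad Y\ge1 .$$

These regions exhaust minisuperspace. Decay *behind wall $i$* will mean decay as $y_i\to\infty$ in every $\Omega_Y$. This is the condition which selects the Bessel $K$ function of $y_1$ in [4].

Below, $c$ and $C$ are positive constants. They may depend on the couplings, on $Y$, and on a compact set of exponents $s$, but never on $w\in\mathcal W$ or on the point.

### B. Auxiliary power series

Put $D(m;s)=Q(s+m)-Q(s)$. We call $s\in\mathbb C^3$ *admissible* if $Q(s)=E$ and, for some $\delta>0$,

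$$|D(m;s)|\ge\delta\|m\|^{1/2}\quad(0\ne m\in\mathbb Z^3),\qquad|\mathrm{Im}\langle s,\gamma\rangle|\ge\delta\quad(\gamma\text{ a root}).\tag{5}$$

We will use two families. The first exists for every real $E$:

$$s=i\mu e_1+s_2(e_1+e_2)+s_3(e_1+e_3),\qquad\mu^2+4s_2s_3=-E,\tag{6}$$

where $\mu\neq0$, $s_2$, $s_3$ are real and $1,s_2,s_3$ are rationally independent. With $j=\langle m,e_1\rangle$,

$$D(m;s)=j^2+2i\mu j-4(s_2+m_2)(s_3+m_3)+4s_2s_3,$$

which vanishes only for $m=0$. If $|D|=d$, the imaginary part gives $|j|\le Cd$. Since $s_2,s_3\notin\mathbb Z$, the real part then gives $|m_2|,|m_3|\le C(1+d)^2$. Thus $\|m\|\le C(1+d)^2$, and the first condition in (5) follows. For a root $\gamma$ we have $\mathrm{Im}\langle s,\gamma\rangle=\mu\langle e_1,\gamma\rangle$, and $\langle e_1,\gamma\rangle\equiv Q(\gamma)=1\pmod2$. This gives the second condition.

The second family exists for $E>0$. It is $s=ik$, with $k$ in the interior of $\mathcal C$ and $Q(k)=-E$. Because $k$ is timelike, $Q(m)$ and $\langle k,m\rangle$ have no common real zero $m\neq0$. Compactness then gives $|D(m;ik)|\ge c\|m\|$ on the lattice. Also $|\langle k,\gamma\rangle|\ge c\|\gamma\|$ for all roots. Both inequalities survive a small complex change of $s$. Hence all $s$ with $Q(s)=E$ near a compact part of this family are admissible with a common $\delta$.

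Write $V=\sum_av_ay^a$. For admissible $s$ and $t=ws$ define

$$\psi_t=y^t\sum_{N\ge0}\ \sum_{a_1,\dots,a_N}\ \prod_{j=1}^N\frac{v_{a_j}y^{a_j}}{D(a_1+\dots+a_j;t)} .\tag{7}$$

Since $(Q(\theta)-E)y^{t+n}=D(n;t)y^{t+n}$, this is the unique formal solution of (4) equal to $y^t$ times a power series with constant term one.

Let $n_1,\dots,n_N$ be distinct nonzero lattice points. Then $D(n_j;t)=D(w^{-1}n_j;s)$, and the $j$-th smallest of the norms $\|w^{-1}n_j\|$ is at least $j^{1/3}/3$. Therefore

$$\prod_{j=1}^N|D(n_j;t)|\ge(\delta/2)^N(N!)^{1/6}.\tag{8}$$

So $y^{-t}\psi_t$ is entire in $y$, and on bounded sets it equals $1+O(\max|y_i|)$ uniformly in $w$. These functions play the role of the Bessel $I$ functions of [4]. We now construct the analogues of the $K$ functions.

### C. Whittaker series and the exact reflection law

We treat wall 1, the others following by relabeling. Change variables to $y_1$, $z_2=y_1y_2$ and $z_3=y_1y_3$. Then $y^t=y_1^{\nu(t)}z^t$, where $\nu(t)=\langle t,e_1\rangle$ and $z^t=z_2^{t_2}z_3^{t_3}$. Also $Q(t)=\nu(t)^2-4t_2t_3$. With $\kappa=\kappa_1$, the potential is $V=4y_1^2+4\kappa y_1+V'$, where

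$$V'=-8\epsilon(z_2+z_3)+\frac{4\kappa_2z_2+4\kappa_3z_3+\lambda z_2z_3}{y_1}+\frac{4(z_2-z_3)^2}{y_1^2}.\tag{9}$$

The essential point is that only nonnegative integer powers of $1/y_1$ appear.

Let $\mathrm{Im}\,\nu\ne0$. The equation $(y\partial_y)^2F=(4y^2+4\kappa y+\nu^2)F$ has the Frobenius solutions $\varphi_{\pm\nu}=y^{\pm\nu}(1+O(y))$. Its decaying solution is [20, §13.14]

$$\begin{aligned}F_\nu(y)&=(4y)^{-1/2}W_{-\kappa,\nu}(4y)=\mathcal A(\nu)\varphi_\nu+\mathcal A(-\nu)\varphi_{-\nu},\\ \mathcal A(\nu)&=\frac{4^\nu\,\Gamma(-2\nu)}{\Gamma(\frac12-\nu+\kappa)} .\end{aligned}\tag{10}$$

For $\kappa=0$ it is $\pi^{-1/2}K_\nu(2y)$. It obeys the Coulomb recurrence

$$\begin{aligned}y^{-1}F_\nu&=h(\nu)F_{\nu-1}+h_0(\nu)F_\nu+h(-\nu)F_{\nu+1},\\h(\nu)&=-\frac1\nu\Big(1+\frac{2\kappa}{1-2\nu}\Big),\qquad h_0(\nu)=\frac{8\kappa}{1-4\nu^2}.\end{aligned}\tag{11}$$

To verify this, put $l=\nu-\frac12$ and $\chi_l=y^{1/2}\varphi_\nu$, so that $\chi_l''=(4+4\kappa/y+l(l+1)/y^2)\chi_l$. Factorizing this equation gives

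$$\Big(\partial_y+\frac ly+\frac{2\kappa}l\Big)\chi_l=(2l+1)\chi_{l-1},$$

$$\Big(-\partial_y+\frac{l+1}y+\frac{2\kappa}{l+1}\Big)\chi_l=\frac{4}{2l+3}\Big(\frac{\kappa^2}{(l+1)^2}-1\Big)\chi_{l+1}.$$

Adding these and using $\mathcal A(\nu)/\mathcal A(\nu-1)=h(\nu)$ proves (11) for $\mathcal A(\nu)\varphi_\nu$. The recurrence is symmetric under $\nu\to-\nu$, so it holds for each of the two terms in (10) separately.

Set $\Phi_t=z^tF_{\nu(t)}(y_1)$. It is an eigenfunction of $Q(\theta)-4y_1^2-4\kappa y_1$ with eigenvalue $Q(t)$. Multiplication by $z_j$ sends $\Phi_t$ to $\Phi_{t+e_1+e_j}$, and (11) expresses $y_1^{-1}\Phi_t$ through $\Phi_t$ and $\Phi_{t\pm e_1}$. Applying these two rules to (9) gives

$$V'\Phi_t=\sum_{b\in\mathcal B}g_b(\nu(t))\,\Phi_{t+b},\tag{12}$$

where the $g_b$ are the resulting rational functions. The finite set $\mathcal B$ consists of the vectors $a+je_1$, where $y^a$ occurs in $V'$ and $0\le j\le-2\nu(a)$. It lies in $\mathbb N^3$ and is preserved by $r_1$. Each of its elements has $b_2+b_3\in\{1,2\}$ and $|\nu(b)|\le2$.

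For $t=ws$ we therefore have the formal solution of (4)

$$\mathcal K_t=\sum_{N\ge0}\ \sum_{b_1,\dots,b_N\in\mathcal B}\Bigg[\prod_{j=1}^N\frac{g_{b_j}(\nu(t+n_{j-1}))}{D(n_j;t)}\Bigg]\Phi_{t+n_N},\tag{13}$$

where $n_0=0$ and $n_j=n_{j-1}+b_j$.

We next prove convergence. Stirling's formula and the reflection formula give

$$\mathrm{Re}\,\frac{\Gamma'(x)}{\Gamma(x)}=\log(1+|x|)+O(1)\qquad\text{for }|\mathrm{Im}\,x|\ge\delta .\tag{14}$$

Choose $a=\pm\nu$ with $\mathrm{Re}\,a\ge0$, and put $\varpi(\nu)=|\Gamma(a+\frac12-\kappa)|$. By (14), $\varpi(\nu\pm1)\le C(1+|\nu|)\varpi(\nu)$. Since $|h(\pm\nu)|\le C/(1+|\nu|)$, the coefficients in (11) and (12) become bounded when each $F_\nu$ is divided by $\varpi(\nu)$.

To bound $F_\nu$ itself we use [21, 3.384.9],

$$F_\nu(y)=\frac{\Gamma(a+\frac12-\kappa)}{2\pi y^a}\int e^{-2iyu}(1+iu)^{-a-\frac12-\kappa}(1-iu)^{-a-\frac12+\kappa}\,du .\tag{15}$$

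Move the contour from the real axis to $u=x-i\sigma(1+|x|)$, $x\in\mathbb R$, with $0<\sigma\le\frac1{10}$. There $\log(1+u^2)=\log(1+x^2)+O(\sigma)$, and $|1-iu|/|1+iu|$ is bounded above and below. Hence

$$|F_\nu(y)|\le C\varpi(\nu)\,\sigma^{-1}y^{-1-\mathrm{Re}\,a}\,e^{C\sigma|\nu|-2\sigma y}.\tag{16}$$

The $n_j$ in (13) are distinct, so (8) applies. Together with (16), it shows that (13) converges absolutely and locally uniformly for all positive $y_i$. In $\Omega_Y\cap\{y_1\ge1\}$, with $\nu=\nu(t)$, its terms of order $N$ total at most

$$C^{N+1}(N!)^{-1/6}\,\varpi(\nu)\,|z^t|\,\sigma^{-1}e^{C\sigma|\nu|-2\sigma y_1}.$$

Now split every $F$ in (13) as in (10). Each power of $z_2,z_3$ receives finitely many terms, and each half of the splitting is a formal solution of (4). The first half is $y^t$ times a power series with constant term $\mathcal A(\nu)$. Because $r_1\mathcal B=\mathcal B$, the second is $y^{r_1t}$ times a power series with constant term $\mathcal A(-\nu)$. By the uniqueness of (7), the two halves are $\mathcal A(\nu)\psi_t$ and $\mathcal A(-\nu)\psi_{r_1t}$. We have proved the following.

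**Result 1.** *For all real $B,C_0,\Lambda,b_i$, every admissible $s$, and $t=ws$, the function $e^{B\alpha/2}\mathcal K_t$ solves (2) everywhere and decays exponentially behind wall 1. For any wall $i$, with $\nu=\langle t,e_i\rangle$ and with $\mathcal K_t$ and $\mathcal A$ formed for that wall,*

$$\begin{aligned}\frac{\mathcal K_t}{\mathcal A(\nu)}&=\psi_t+R_i(\nu)\,\psi_{r_it},\\R_i(\nu)&=4^{-2\nu}\frac{\Gamma(2\nu)\,\Gamma(\frac12-\nu+\kappa_i)}{\Gamma(-2\nu)\,\Gamma(\frac12+\nu+\kappa_i)} .\end{aligned}\tag{17}$$

For $\kappa_i=0$ this is $R_i=\Gamma(\nu)/\Gamma(-\nu)$, the coefficient of the Bianchi II model. The other walls and the cosmological constant produce no further reflected wave and no correction to $R_i$.

We will need two estimates for $\mathrm{Re}\,\nu\le0$. First, the duplication formula gives, with $a=-\nu$,

$$\frac{\varpi(\nu)}{|\mathcal A(\nu)|}=2\sqrt\pi\,\left|\frac{\Gamma(a+\frac12-\kappa)\Gamma(a+\frac12+\kappa)}{\Gamma(a)\Gamma(a+\frac12)}\right|,$$

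which is polynomially bounded by (14). Thus in $\Omega_Y\cap\{y_i\ge1\}$,

$$|\psi_t+R_i(\nu)\psi_{r_it}|\le C(1+|\nu|)^C\sigma^{-1}e^{C\sigma|\nu|-2\sigma y_i}\,|z^t|,\tag{18}$$

where now $z^t=y^ty_i^{-\nu}$. Differentiating (13) and (15) shows that each $\theta$ derivative costs only a polynomial factor in $\|t\|$, $y_i$ and $1/\sigma$.

Second, $|R_i|=1$ on the imaginary axis, and (14) gives $\partial\log|R_i|/\partial\,\mathrm{Re}\,\nu=2\log(1+|\nu|)+O(1)$. Integrating,

$$|R_i(\nu)|\le\Big(\frac C{1+|\nu|}\Big)^{2|\mathrm{Re}\,\nu|}.\tag{19}$$

### D. The LRS models

Set $\beta_-=0$, drop its kinetic term, and take $b_2=b_3=0$. With $z=y_1y_2$, the kinetic operator is $(y_1\partial_{y_1})^2-(z\partial_z)^2$, and $V'=-16\epsilon z+\lambda z^2/y_1$. For $\nu^2-\tau^2=E$ our construction gives

$$\psi=\sum_{n\ge0}\sum_{|j|\le n/2}d_{j,n}\,z^{\tau+n}F_{\nu+j}(y_1),\qquad d_{0,0}=1,\tag{20}$$

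where

$$\begin{aligned}\big[j^2-n^2+2(\nu j-\tau n)\big]d_{j,n}={}&-16\epsilon\,d_{j,n-1}+\lambda\,h_0(\nu+j)\,d_{j,n-2}\\&+\lambda\,h(\nu+j+1)\,d_{j+1,n-2}+\lambda\,h(1-\nu-j)\,d_{j-1,n-2}.\end{aligned}$$

The bracket exceeds $n^2/2$ in modulus for large $n$. By (16), the series converges everywhere provided $\mathrm{Im}\,\nu\ne0$ and the bracket is nonzero for $n\ge1$. The latter always holds for imaginary $\nu$ and $\tau$.

When $\lambda=\kappa=0$, the series sums to a multiple of $K_\nu(2y_1)I_{2\tau}(8\sqrt z)$ for Bianchi IX, and of $K_\nu(2y_1)J_{2\tau}(8\sqrt z)$ for Bianchi VIII. These are the separable solutions of [4]. Equation (20) extends them to $\Lambda\neq0$ for arbitrary $B$.

### E. Superpositions which decay behind all three walls

Each $w\in\mathcal W$ is uniquely a product $r_{i_\ell}\cdots r_{i_1}$ with adjacent indices different, that is, a sequence of bounces. The roots $\gamma_j=r_{i_1}\cdots r_{i_{j-1}}e_{i_j}$ are distinct and lie in $\mathbb N^3$, and points in the interior of $\mathcal C$ have trivial stabilizer [19, Ch. 5]. Telescoping gives

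$$ws=s-2\sum_j\langle s,\gamma_j\rangle e_{i_j},\qquad w^{-1}x=x-2\sum_j\langle x,e_{i_j}\rangle\gamma_j .\tag{21}$$

Put $H_w=1+\sum_j\|\gamma_j\|$. Then $\|ws\|\le CH_w\|s\|$. Taking $x=(1,1,1)$ shows that at most $CT^3$ elements have $H_w\le T$. Also $w\gamma_j=-r_{i_\ell}\cdots r_{i_{j+1}}e_{i_j}\in-\mathbb N^3$, so

$$\langle w^{-1}x,\gamma_j\rangle\ge0\qquad\text{for }x\in\mathcal C .$$

Consider the superposition

$$\mathcal S_s=\sum_{w\in\mathcal W}M_w(s)\,\psi_{ws},\qquad M_w(s)=\prod_{j=1}^\ell R_{i_j}(\langle s,\gamma_j\rangle).\tag{22}$$

If the leftmost factor of $w$ is not $r_i$, then $M_{r_iw}=M_wR_i(\langle ws,e_i\rangle)$. Hence, for each of the three walls, (22) splits into pairs of the decaying form (17).

Suppose that $\mathrm{Re}\langle s,\gamma_j\rangle\le0$ for all $j$. Suppose also that, for some $0\le\eta\le1$ and all $\gamma_j$ outside a fixed finite set,

$$\mathrm{Re}\langle s,\gamma_j\rangle\le-c\eta\|\gamma_j\|,\qquad|\langle s,\gamma_j\rangle|\ge c\|\gamma_j\| .$$

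Given any $A>0$, (19) bounds the factor of every sufficiently large root by $e^{-A\eta\|\gamma_j\|}$. The finitely many other roots each occur at most once and contribute a bounded factor. So

$$|M_w(s)|\le C_A\,e^{-A\eta H_w}.\tag{23}$$

*The case $B^2>4C_0$.* Here $E<0$, and we can take $s_2,s_3>0$ in (6). Then $\mathrm{Re}\langle s,\gamma\rangle=-2(s_3\gamma_2+s_2\gamma_3)$, where the subscripts now denote components. For a positive root $\gamma\ne e_1$, the equation $Q(\gamma)=1$ implies $\|\gamma\|\le4(\gamma_2+\gamma_3)$. Thus (23) holds with $\eta=1$.

By (21), $|y^{ws}|\le|y^s|e^{CH_w}$ when all $y_i\le Y$. So (22) converges locally uniformly with all its derivatives. In $\Omega_Y$ we likewise have $|z^{ws}|\le|z^s|e^{CH_w}\le Ce^{CH_w}$. We may therefore sum (18) over the pairs, with $\sigma=\frac1{10}$. Finally, each term with $w\ne1,r_1$ contains a positive power of some $y_i$ relative to $|y^s|$. This proves the following.

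**Result 2.** *Let $B^2>4C_0$, and let $s$ be as in (6) with $s_2,s_3>0$. Then $e^{B\alpha/2}\mathcal S_s$ solves (2) everywhere, and $|\mathcal S_s|\le Ce^{-y_i/5}$ in $\Omega_Y\cap\{y_i\ge1\}$ for $i=1,2,3$. As all $y_i\to0$,*

$$\mathcal S_s=y^s+R_1(i\mu)\,y^{r_1s}+o(|y^s|).$$

*The case $B^2<4C_0$.* For $s=ik$ every $|M_w|$ equals one, and (22) does not converge absolutely. As in [4], we form wave packets. Let $f$ be smooth and compactly supported on the part of the hyperboloid $Q(k)=-E$ interior to $\mathcal C$. Let $dk$ be the invariant measure, and define

$$\psi_f=\sum_w\int f(k)\,M_w(ik)\,\psi_{iwk}\,dk,\qquad\psi_f^0=\int f(k)\,y^{ik}\,dk .\tag{24}$$

We will show that the sum converges and that, in $\Omega_Y$ and for every $J$,

$$|\psi_f-\psi_f^0|\le C_J(1+\|X\|)^{-J},\qquad|\psi_f|\le C_J(1+\max_iy_i)^{-J},\tag{25}$$

with the same bounds for all derivatives. By a partition of unity we may assume that $f$ is supported very near a point $k_0$.

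Call $X\in\Omega_Y$ a *core point* if all $y_j\le Y$. Otherwise exactly one $y_i$ exceeds $Y$, and we call $X$ a *wall point*. The two cases are set up as follows.

- At a core point, put $X'=X$ and $G_w(s)=M_w\psi_{ws}$. The *list* of $w$ is $\gamma_1,\dots,\gamma_\ell$.
- At a wall point, put $X'=X-(\log y_i)e_i$, so that $z^t=e^{\langle t,X'\rangle}$. Let $G_w(s)$ be the sum of the terms $w$ and $r_iw$ in (22), with $w$ the shorter of the two. Add the positive root $w^{-1}e_i$ to the list.

In both cases $X'=x+O(1)$ for some $x\in\mathcal C$ with $\|x\|\ge1$. At a wall point we can also take $\langle x,e_i\rangle=0$. The vector $q=w^{-1}x$ lies in $\mathcal P$, has $\|q\|\ge\|x\|$ by (21), and satisfies $\langle q,\gamma\rangle\ge0$ for every $\gamma$ in the list.

Write $q=q_0\hat n+q_1\hat v$, where $\hat n=k_0/\sqrt E$ and $\hat v$ is a unit spacelike vector orthogonal to $\hat n$. Here $0\le q_1\le q_0$ and $q_0\ge c\|q\|$. For $\gamma$ in the list,

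$$q_1\langle\hat v,\gamma\rangle\ge q_0|\langle\hat n,\gamma\rangle|\ge cq_0\|\gamma\| .$$

If the list is not empty, it follows that $\langle\hat v,\gamma\rangle\ge c\|\gamma\|$ and $\langle\hat v,q\rangle=q_1\ge c\|q\|$.

Let $L$ generate boosts in this plane, so that $L\hat n=\hat v$ and $L\hat v=\hat n$. Use coordinates $k=e^{\xi L}k(\zeta)$, where $k(\zeta)$ is the geodesic through $k_0$ orthogonal to $\hat v$. Continue $\xi$ to $\xi+i\eta$, so that $s=ie^{i\eta L}k$. For $0\le\eta\le\eta_0$, with $\eta_0$ small, this $s$ is admissible and $G_w$ is holomorphic in $\xi+i\eta$.

We have $\mathrm{Re}\,s=-(\sin\eta)Lk$, and $Lk$ is close to $\sqrt E\,\hat v$. Consequently

$$\mathrm{Re}\langle s,\gamma\rangle\le-c\eta\|\gamma\|,\qquad\mathrm{Re}\langle ws,X'\rangle\le-c\eta\|x\|+C\eta H_w .\tag{26}$$

Apply (23) with $A$ large. Use (7) and (8) at core points, and (18) with $\sigma=1/(10H_w)$ at wall points. This gives

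$$|G_w|\le CH_w^C\,e^{-c\eta(H_w+\|x\|)}\,\Theta,\tag{27}$$

where $\Theta=1$ at core points and $\Theta=e^{-y_i/(5H_w)}$ at wall points.

Absorb the density of $dk$ into $f$, and extend it by

$$\tilde f=\chi(\eta)\sum_{j\le J}\frac{(i\eta)^j}{j!}\,\partial_\xi^jf,$$

where the cutoff $\chi$ equals one near $0$ and vanishes for $\eta\ge\eta_0$. Then $\bar\partial\tilde f=O(\eta^J)$. Stokes' theorem and (27) give

$$\Big|\int fG_w\,dk\Big|\le C_J\int_0^{\eta_0}\eta^J\sup|G_w|\,d\eta\le C_JH_w^C(H_w+\|x\|)^{-J}\,\Theta .$$

The number of $w$ grows polynomially in $H_w$, and $e^{-y/(5H)}\le C_{J'}(H/y)^{J'}$ for every $J'$. The sum of these terms therefore converges absolutely. It decays faster than any power of $\|x\|$, and at wall points also of $y_i$. At wall points $\|X\|\le C(\|x\|+\log y_i)$, so it also decays faster than any power of $\|X\|$.

The list is empty only for $w=1$ at a core point. If $q_1\ge c'\|q\|$ for a small fixed $c'$, the same argument applies to both $\psi_s$ and $y^s$. Otherwise $x$ lies in a closed subcone of the interior of $\mathcal C$. Then all $y_j\le Ce^{-c\|x\|}$, so $\psi_{ik}-y^{ik}$ is exponentially small.

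Finally, by non-stationary phase, $\psi_f^0$ decays rapidly outside any conic neighborhood of $\pm\,\mathrm{supp}f$, and in particular at wall points. Derivatives introduce only polynomial factors in $H_w$ and $y_i$. This proves (25). Since $Y$ is arbitrary, $\psi_f$ is a smooth solution of (4) everywhere.

### F. A conserved positive norm

We now turn to the lack of a conserved probability noted in [4]. Because $V$ is real, the current $\mathrm{Im}(\bar\psi\nabla\psi)=e^{-B\alpha}\mathrm{Im}(\bar\Psi\nabla\Psi)$ is conserved. As surfaces of constant time we use the Misner-Chitre hyperboloids

$$\alpha=g(\beta)=\alpha_0-\sqrt{\varrho^2+|\beta-\beta_0|^2},\qquad\varrho>0,$$

which fill the past light cone of an arbitrary point $(\alpha_0,\beta_0)$. The flux through such a surface is

$$\mathcal N=\int\mathrm{Im}\big[\bar\psi\,(\partial_\alpha\psi+\nabla_\beta g\cdot\nabla_\beta\psi)\big]\,d^2\beta .$$

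Both $\psi_f$ and $\psi_f^0$ decay rapidly in the nearly null directions of this cone. By the divergence theorem, their fluxes do not depend on $\varrho$. By (25), the difference of the two fluxes tends to zero as $\varrho\to\infty$, so they are equal.

The free packet also decays rapidly in spacelike directions, so its flux can be computed on the plane $\alpha=\alpha_0$. Up to a phase, $y^{ik}=e^{i(p_\alpha\alpha+p\cdot\beta)}$ with $p_\alpha=(|p|^2+12E)^{1/2}$. Normalize the measure as $dk=d^2p/p_\alpha$. Plancherel's theorem then completes the proof of our last result.

**Result 3.** *Let $B^2<4C_0$. For every $f$ as above, $e^{B\alpha/2}\psi_f$ is a smooth global solution of (2) satisfying (25). On every past hyperboloid,*

$$\mathcal N=4\pi^2\int|f(k)|^2\,dk .\tag{28}$$

In particular, different amplitudes $f$ give different wave functions, and the Klein-Gordon product is positive definite on this infinite dimensional space of solutions.

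## III. Concluding Remarks

The Bessel solutions of the LRS models have counterparts in the complete diagonal models, even though the variables no longer separate as in [4]. The single Bessel $K$ function becomes the series (13), and its reflection coefficient survives unchanged. The ordering parameter enters only through $E$ and the factor $e^{B\alpha/2}$. That factor, which complicated the interpretation of the $B\neq0$ wave functions in [4], cancels from the norm (28).

A formal check is available for vacuum Bianchi IX at $s=(\frac12,\frac12,\frac12)$, where $B=\pm6$. This exponent is not admissible, but the lowest terms of (22) are finite. One finds $R_i=-2$ and

$$\mathcal S_s=y^s\Big[1-2\sum y_i+2\Big(\sum y_i\Big)^2+\cdots\Big].$$

This agrees with the expansion of the wormhole state $y^se^{-2(y_1+y_2+y_3)}$ of [7].

Our results have limits. The solutions are convergent series with explicit terms, not finite combinations of special functions. When $B^2=4C_0$, which includes the vacuum with $B=0$, Result 1 holds but we have not constructed solutions decaying behind all three walls. We impose no condition at large volume, and we do not prove that the packets (24) and their conjugates are complete. Dust and radiation are not covered, since they add fractional powers of $1/y_1$ to (9).
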